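\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\def\Pr{{\rm Pr}}
\def\Nu{{\rm Nu}}
\def\Re{{\rm Re}}

\title{Upper bounds on forced convection\\ at large Prandtl number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a passive scalar that is carried to a smooth no-slip wall by a
three-dimensional Navier--Stokes flow. According to the empirical law of
Chilton and Colburn, the Nusselt number $\Nu$ grows like the cube root of the
Prandtl number $\Pr$. We prove that $\Nu\lesssim\Re\,\Pr^{1/3}$ for all
Leray--Hopf solutions in plane Couette flow and in pipes of any smooth
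cross-section, whenever $\Pr$ and the Reynolds number $\Re$ are at least one.
This improves the bound $\Nu\lesssim\Re\,\Pr^{2/3}$ given by the theory of
wall-to-wall transport. It follows from a local estimate, which involves only
the viscous dissipation near the wall and needs neither an energy inequality
nor information on the pressure. We also prove the corresponding estimate at
a flat stress-free surface, with the exponent $1/2$ of Lamont and Scott. Both
local estimates are sharp in $\Pr$. The proof constructs a boundary layer that
moves with the flow up to a small leakage.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Background}

In forced convection a fluid is set in motion by a pump or a moving boundary,
and carries heat or a dissolved substance to a wall. The process governs
heat exchangers, electrodes and the dissolution of solids. The scalar $T$
does not act on the velocity $u$, and the two solve
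\begin{equation}\label{NS}
\left\{\begin{array}{rcll}
\partial_tu+u\cdot\nabla u-\nu\Delta u+\nabla p&=&0&\text{in the fluid},\\
\nabla\cdot u&=&0&\text{in the fluid},\\
\partial_tT+u\cdot\nabla T-\kappa\Delta T&=&s&\text{in the fluid},\\
u=0,\quad T&=&0&\text{on the wall},
\end{array}\right.
\end{equation}
where $s$ is a source. The Prandtl number $\Pr=\nu/\kappa$, called the Schmidt
number when $T$ is a concentration, is about $7$ for heat in water and of order
$10^3$ for many solutes. One wants to know the \emph{transfer coefficient} $K$,
that is, the mean flux of $T$ per unit wall area divided by the difference in
$T$ that drives it. For a flow of speed $U$ in a gap of width $h$ one sets
\[
\Nu=\frac{Kh}{\kappa},\qquad \Re=\frac{Uh}{\nu}.
\]

Three classical laws describe $K$ in turbulent flow. For pipes and channels,
Chilton and Colburn \cite{CC} proposed
\begin{equation}\label{CC}
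\Nu\approx\tfrac12C_f\,\Re\,\Pr^{1/3},
\end{equation}
where the friction coefficient $C_f$ decreases slowly with $\Re$. In terms of
the dissipation rate $\varepsilon$ per unit mass, Calderbank and Moo-Young
\cite{CM} for rigid surfaces, and Lamont and Scott \cite{LS} for free surfaces,
proposed
\begin{equation}\label{laws}
K\sim(\nu\varepsilon)^{1/4}\Pr^{-2/3}\qquad\text{and}\qquad
K\sim(\nu\varepsilon)^{1/4}\Pr^{-1/2},
\end{equation}
respectively. The exponents have a well-known heuristic explanation. At distance
$z$ from a no-slip wall the normal velocity of a smooth flow is $w\approx Az^2$.
Diffusion balances advection at the distance $\delta$ where
$\kappa/\delta\sim A\delta^2$, so $K\sim A^{1/3}\kappa^{2/3}$. At a free surface
$w\approx Az$ and $K\sim A^{1/2}\kappa^{1/2}$. However, $A$ is a derivative of
the velocity on the boundary. It is not known to stay bounded in three
dimensions, and the argument says nothing about its dependence on $\Re$.
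Other closures lead to other powers of $\Pr$ in $K$: surface renewal \cite{Da}
gives $-1/2$, and Levich \cite{Le} argued for $-3/4$ at a rigid wall. Shaw and
Hanratty \cite{SH} measured about $-0.70$.

\medskip

The rigorous bounds for this problem are kinematic. Let $W$ be the mean viscous
dissipation per unit wall area. Every incompressible flow between two parallel
plates satisfies
\begin{equation}\label{kin}
K\lesssim\frac\kappa h+\Pr^{-1/3}W^{1/3}.
\end{equation}
This is the upper bound in the wall-to-wall problem of Hassanzadeh, Chini and
Doering \cite{HCD}; see \cite{Se,DT}. Combined with the bound $W\lesssim U^3$ of
Doering and Constantin \cite{DC}, it gives $\Nu\lesssim\Re\,\Pr^{2/3}$ in Couette
flow for $\Re,\Pr\ge1$. We know of no better published bound that is explicit
in both parameters. The estimate (\ref{kin}) cannot be improved without the
momentum equation: Doering and Tobasco \cite{DT} attained it up to a logarithm,
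and Kumar \cite{Ku} attained it up to a constant. Recently Flandoli, Lange and
Nobili \cite{FLN} exploited the quadratic vanishing of $w$ for random velocities
with a prescribed smooth spatial structure, again without a momentum equation.

The closest earlier work concerns Rayleigh--B\'enard convection. Constantin and
Doering \cite{CD} estimated $\partial_z^2w$ at infinite Prandtl number, where $u$
solves the stationary Stokes system. Choffrut, Nobili and Otto \cite{CNO}
treated finite Prandtl number. They observed that, by Hardy's inequality, the
dissipation controls $u\cdot\nabla u$ in $L^1$ with the weight $1/z$. They
proved a matching estimate for the non-stationary Stokes system in a flat strip,
on each dyadic band of horizontal frequencies. Their estimate should also give
our bound for plane Couette flow with a logarithmic loss, although we have not
seen this carried out. It uses the equations in the whole strip. Local boundary
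regularity is known to fail for the non-stationary Stokes system \cite{Ka}.
Finally, Vasseur and Yang \cite{VY} and Yang \cite{Ya} bounded traces of the
vorticity by the dissipation. These are first derivatives of $u$, whereas at a
no-slip wall $A$ is a second derivative.

\subsection{Main results}

Let $\Omega$ be an open subset of $\R^3$, or of its quotient by a discrete group
of translations. The wall $\Sigma$ is a compact union of components of
$\partial\Omega$. We write $d$ for the distance to $\Sigma$ and
$\Omega_\ell=\{x\in\Omega:d(x)<\ell\}$. A length $\ell$ is \emph{admissible} if
every $y\in\Sigma$ is the origin of orthonormal coordinates in which
\[
\Omega\cap B_\ell(y)=\{x_3>\gamma(x_1,x_2)\}\cap B_\ell(y),
\]
where $\gamma$ is smooth, $\gamma(0)=0$, and
$|\nabla^k\gamma|\le10^{-2}\ell^{1-k}$ for $1\le k\le5$. If $\ell$ is admissible,
so is every smaller length. For a smooth wall all small lengths are admissible.

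By a \emph{weak solution in $\Omega_\ell$} we mean a distributional solution of
(\ref{NS}) in $\Omega_\ell\times(0,\infty)$ such that, on finite time intervals,
$u$ and $T$ belong to $L^2_tH^1_x$, $T$ is bounded, and $s\in L^2_{t,x}$. The
pressure is any distribution and need not be periodic. Nothing is assumed outside
$\Omega_\ell$. We put
\[
\langle g\rangle_\ell=\limsup_{t_0\to\infty}\frac1{t_0|\Sigma|}
\int_0^{t_0}\!\!\int_{\Omega_\ell}g,\qquad
W_\ell=\langle\nu|\nabla u|^2\rangle_\ell,\qquad
\chi_\ell=\langle\kappa|\nabla T|^2\rangle_\ell .
\]
The mean flux is $J=\limsup_{t_0\to\infty}|Q(t_0)|/(t_0|\Sigma|)$, where
$Q(t_0)=\int_0^{t_0}\!\int_\Sigma\kappa\nabla T\cdot\nabla d$ is the amount
absorbed by the wall. Its weak form is (\ref{Q}) below.

\begin{theorem}[No-slip walls]\label{th1}
Let $\Pr\ge1$, let $\ell$ be admissible, and let $(u,T)$ be a weak solution in
$\Omega_\ell$ with $W_\ell<\infty$. Set
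\[
\K_\ell=\Pr^{-2/3}\Big(\frac\nu\ell+W_\ell^{1/3}\Big).
\]
Then the following hold with a universal constant $C$.
\begin{enumerate}
\item[(a)] If $s=0$ and $|T|\le T_*$ in $\Omega_\ell$, then $J\le C\,\K_\ell\,T_*$.
\item[(b)] In general, $J\le C(\K_\ell\,\chi_\ell)^{1/2}+\langle|s|\rangle_\ell$.
\end{enumerate}
\end{theorem}

We apply this to the two standard experiments. Here $\langle\cdot\rangle$ is
defined like $\langle\cdot\rangle_\ell$ with $\Omega$ in place of $\Omega_\ell$,
and $W=\langle\nu|\nabla u|^2\rangle$.

\smallskip\noindent
\emph{Plane Couette flow.} The domain is horizontally periodic with $0<z<h$, and
$\Sigma=\{z=0\}$. On the upper plate $u=Ue_1$ and $T=T_*$. We have $s=0$,
$0\le T\le T_*$ and $K=J/T_*$.

\smallskip\noindent
\emph{Pipe flow.} The domain is $(\R/L\Z)\times\omega$, where $\omega$ is a smooth
bounded planar domain, $\Sigma=\partial\Omega$ and $h=|\Omega|/|\Sigma|$. The flow
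is driven by a constant pressure drop $G>0$ per unit length, and
$U=\langle u_1\rangle/h$ is the bulk velocity. The wall temperature falls with
unit slope along the pipe, so the deviation $T$ from it solves (\ref{NS}) with
$s=u_1$. As usual $K=J/T_b$, where $T_b=\langle u_1T\rangle/\langle u_1\rangle$
is the bulk temperature.

\begin{corollary}[Bound on the Nusselt number]\label{cor}
In either setting let $u$ be a Leray--Hopf solution, let $T$ be a weak solution
in $\Omega$, and put $C_f=2W/U^3$. If $\Re\ge1$ and $\Pr\ge1$, then
\begin{equation}\label{main}
\Nu\le C\,C_f^{1/3}\,\Re\,\Pr^{1/3}\le C'\,\Re\,\Pr^{1/3}.
\end{equation}
The constants are universal for Couette flow and depend only on the shape of
$\omega$ for pipe flow. They do not depend on the periods.
\end{corollary}

Next let $\Sigma=\{z=0\}$ be flat, periodic and stress-free. Thus $u=(u',w)$
satisfies $w=0$ and $\partial_zu'=0$ on $\Sigma$, in place of $u=0$. In weak form
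this says that $u$, extended with $u'$ even and $w$ odd in $z$, is an
$L^2_tH^1_x$ solution of the Navier--Stokes equations in $\{|z|<\ell\}$.

\begin{theorem}[Stress-free surfaces]\label{th2}
At a flat stress-free surface, Theorem \ref{th1} holds with
$\K_\ell=\Pr^{-1/2}(\nu/\ell+W_\ell^{1/3})$.
\end{theorem}

Suppose that the Kolmogorov length $\ell=(\nu^3/\varepsilon)^{1/4}$ is admissible
and that $W_\ell\le\varepsilon\ell$. Then
$\nu/\ell+W_\ell^{1/3}\le2(\nu\varepsilon)^{1/4}$. So both laws in (\ref{laws})
hold as upper bounds, provided that $\varepsilon$ is measured within a Kolmogorov
length of the surface. The exponents cannot be improved.

\begin{proposition}[Sharpness]\label{sharp}
For each of the two boundary conditions there are $c,\ell>0$ and a steady smooth
solution $u$ of the unforced Navier--Stokes equations in $\Omega_\ell$, with
$\nu=1$, that has the following property. For all large $\Pr$ there is a steady
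solution $0\le T\le1$ with $s=0$ and $J=\chi_\ell\ge c\,\K_\ell$.
\end{proposition}

Thus no weak solution can follow the surface renewal exponent at a smooth no-slip
wall as $\Pr\to\infty$, as long as its mean dissipation is finite. We do not claim
that (\ref{main}) is sharp in $\Re$. It contains $C_f^{1/3}$ where (\ref{CC}) has
$C_f$, and empirically the two differ by a power of $\ln\Re$. No lower bound of the
form (\ref{CC}) holds for all solutions, because $\Nu$ is constant for laminar flow.

Both theorems rest on the following statement about $u$ alone. We write
$D_t=\partial_t+u\cdot\nabla$, and we let $m=2$ for a no-slip wall and $m=1$ for
a flat stress-free surface.

\begin{theorem}[An almost material layer]\label{th3}
Let $\nu=\ell=1$, let $u$ be as in Theorem \ref{th1} or \ref{th2}, and put
$E(t)=\int_{\Omega_1}|\nabla u|^2$. For each $0<\delta\le1/48$ there is a function
$\phi(x,t)$ with values in $[0,1]$, equal to $1$ for $d\le\delta/4$ and to $0$ for
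$d\ge\delta$, such that $\nabla\phi\in L^2_{t,x}$ and $\partial_t\phi\in L^1_{t,x}$
on finite time intervals and, for almost every $t$,
\begin{equation}\label{layer}
\int|D_t\phi|\lesssim\delta^m(|\Sigma|+E),\qquad
\int|\nabla\phi|^2\lesssim\frac{|\Sigma|}\delta+\delta^mE .
\end{equation}
\end{theorem}

\subsection{Idea of the proof}

Take $\nu=\ell=1$ and a flat no-slip wall. Testing the equation for $T$ with a
cut-off $\phi$ bounds $K$ by the average of $\kappa|\nabla\phi|^2+|D_t\phi|$. For a
fixed cut-off at height $\delta$ the first term is $\kappa/\delta$. The second is
the mean of $|w|$ in the layer, which the dissipation bounds by
$\delta^{1/2}W^{1/2}$. This gives (\ref{kin}). We need $\delta^2$ in place of
$\delta^{1/2}$.

We do not show that $w$ is this small. Let $S$ be a local solution operator of the
\emph{stationary} Stokes system. The momentum equation says that
\[
u=-\partial_tSu-S(u\cdot\nabla u)+\text{a solution of the homogeneous Stokes system}.
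\]
The normal components of the last two terms are of order $z^2(1+W)$ on average.
For the nonlinear term this comes from Hardy's inequality, in a localized form of
the estimate in \cite{CNO}. The first term is a time derivative. It displaces the
layer but need not renew the fluid in it, so we let the layer move with it. With
$a=(Su)_3/z^2$ we have
\[
D_t\Big(\frac1z-a\Big)=-\Big(\frac w{z^2}+\partial_ta\Big)-u\cdot\nabla a ,
\]
and we take $\phi$ to be a function of $\delta(1/z-a)$. It matters that we correct
$1/z$ rather than $z$. The factor $z^2$ is divided out of $a$, and this makes
$u\cdot\nabla a$ small enough.

The corrector $a$ may exceed $1/\delta$, in which case $\phi$ is no longer a cut-off.
We therefore split $a$ according to the scale of the flow that produces it and
truncate each piece. A truncation matters only where the velocity is large, and
there the error it creates is dominated by the dissipation.

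Correcting a test function to absorb oscillations is a standard device in
homogenization \cite{Ev}. Local Stokes problems were used to remove the pressure by
Wolf \cite{Wo}. The observation that fast fluctuations contribute little to mass
transfer at a wall is due to Campbell and Hanratty \cite{CH}.

\subsection{Notations}

The symbol $\lesssim$ means inequality up to a universal constant. In the periodic
case we identify sets and functions with their lifts to $\R^3$. Replacing the
periods by multiples changes none of the averages, so throughout we assume that
balls of radius $\ell$ embed in the quotient.

Let $\ell=1$ be admissible. Then normal coordinates identify $\Omega_{1/2}$ with
$\Sigma\times(0,1/2)$, with Jacobian comparable to $1$, and $n=\nabla d$ satisfies
$|\nabla n|\lesssim1$ there. At a no-slip wall, Hardy's inequality along normal
segments gives
\begin{equation}\label{hardy}
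\int_{\Omega_{1/2}}e\lesssim E,\qquad\text{where}\quad e=|\nabla u|^2+\frac{|u|^2}{d^2}.
\end{equation}
We write $\Lambda=\{x\in\Omega:\delta/4<d<\delta\}$ for the transition layer and
$\|\cdot\|_q$ for the norm of $L^q(\Lambda)$.

Let $\phi_0(x)$ be a smooth cut-off that equals $1$ near $\Sigma$ and vanishes for
$d\ge\ell/4$. For weak solutions we define
\begin{equation}\label{Q}
Q(t_0)=-\Big[\int T\phi_0\Big]_0^{t_0}
+\int_0^{t_0}\!\!\int\big((Tu-\kappa\nabla T)\cdot\nabla\phi_0+s\phi_0\big).
\end{equation}
By the equation this does not depend on the cut-off, and for smooth solutions it
equals the boundary integral. The endpoint values make sense: $Tu\in L^2_{t,x}$, so
$\partial_tT\in L^2_tH^{-1}_x$ and $T$ is continuous in time with values in
$L^2(\Omega_{\ell/4})$.

\section{Proof of Theorems \ref{th1} and \ref{th2}}

\subsection{From the layer to the flux}

Replace $\ell$ by $\ell'=\min\{\ell,\nu W_\ell^{-1/3}\}$. This does not change $J$
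and does not increase $\chi_\ell$ or $\langle|s|\rangle_\ell$. Moreover
$W_{\ell'}^{1/3}\le\nu/\ell'\le\nu/\ell+W_\ell^{1/3}$. After rescaling we may
therefore assume
\[
\nu=\ell=1,\qquad W_1\le1,\qquad\kappa=\Pr^{-1}\le1,
\]
and it suffices to prove (a) and (b) with $\kappa^{m/(m+1)}$ in place of $\K_\ell$.
Take $\phi$ from Theorem \ref{th3} with $\delta=\kappa^{1/(m+1)}/48$. By (\ref{layer}),
\begin{equation}\label{cost}
\big\langle|D_t\phi|+\kappa|\nabla\phi|^2\big\rangle_1
\lesssim\frac\kappa\delta+\delta^m\lesssim\kappa^{m/(m+1)}.
\end{equation}

Let $F$ be smooth with $F(0)=0$ and $F'(0)=1$. We claim that, for $\Phi=\phi^2$,
\begin{equation}\label{renorm}
\begin{split}
Q(t_0)=-\Big[\int F(T)\Phi\Big]_0^{t_0}+\int_0^{t_0}\!\!\int\Big(&F(T)D_t\Phi
-\kappa F'(T)\nabla T\cdot\nabla\Phi\\
&-\kappa F''(T)|\nabla T|^2\Phi+sF'(T)\Phi\Big).
\end{split}
\end{equation}
For $\Phi=\phi_0$ this follows by testing the equation with
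$(F'(T)-1)\phi_0\in L^2_tH^1_0$ and adding (\ref{Q}). The same chain rule gives,
in the sense of distributions,
\[
\partial_tF(T)+\nabla\cdot\big(uF(T)-\kappa\nabla F(T)\big)
=sF'(T)-\kappa F''(T)|\nabla T|^2 .
\]
Hence the right-hand side of (\ref{renorm}) vanishes for smooth $\Phi$ with compact
support in space. By mollification it also vanishes for $\Phi=\phi^2-\phi_0$, which
is bounded, is compactly supported in space, and has gradient in $L^2_{t,x}$ and time
derivative in $L^1_{t,x}$. Adding the two cases proves the claim.

For (a) we may assume $T_*=1$. Take $F(T)=T+T^2/2$, so that $|F|\le3/2$, $|F'|\le2$
and $F''=1$. By Young's inequality the two diffusive terms in (\ref{renorm}) add up
to at most $4\kappa|\nabla\phi|^2$. Therefore
\[
Q(t_0)\le3|\Omega_\delta|+\int_0^{t_0}\!\!\int\big(3|D_t\phi|+4\kappa|\nabla\phi|^2\big).
\]
Replacing $T$ by $-T$ gives the same bound for $-Q(t_0)$, and (a) follows from
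(\ref{cost}).

For (b) take $F(T)=M\tanh(T/M)$ with $M>0$, so that $|F|\le M$, $|F'|\le1$ and
$|F''|\le1/M$. Then
\[
|Q(t_0)|\le2M|\Omega_\delta|+\int_0^{t_0}\!\!\int_{\Omega_\delta}
\Big(2M|D_t\phi|+M\kappa|\nabla\phi|^2+\frac2M\kappa|\nabla T|^2+|s|\Big).
\]
Thus $J\le CM\kappa^{m/(m+1)}+2\chi_1/M+\langle|s|\rangle_1$, and we optimize in $M$.
\qed

\subsection{Proof of Corollary \ref{cor}}

The estimate (\ref{main}) is equivalent to the two bounds
\begin{equation}\label{two}
K\le C\,\Pr^{-2/3}W^{1/3},\qquad W\le CU^3 .
\end{equation}

In Couette flow the boundary conditions give $W\ge\nu U^2/h\ge(\nu/h)^3$. So the first
bound is Theorem \ref{th1}(a) with $\ell=h$. The second follows from the estimate
$W\le C(U^3+\nu U^2/h)$, which the background method of \cite{DC} gives for
Leray--Hopf solutions.

In pipe flow, constants may depend on the shape of $\omega$. The energy inequality
for $u$, the energy identity for $T$ and Poincar\'e's inequality show that
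$\int(|u|^2+T^2)(t_0)=O(t_0)$ and that
\[
W\le GhU<\infty,\qquad\langle\kappa|\nabla T|^2\rangle\le\langle u_1T\rangle=UhT_b .
\]
The energy inequality also bounds $\int_0^{t_0}\!\int u_1$ from below. Since the
equation holds in all of $\Omega$, we may take $\phi_0\equiv1$ in (\ref{Q}), and we
find $J=Uh$. Poincar\'e's inequality gives $W\ge c\nu U^2/h\ge c(\nu/h)^3$. Hence, for
a small constant $c_1$, the length $\ell=c_1\nu W^{-1/3}$ is admissible,
$|\Omega_\ell|\le|\Omega|/2$, and
\[
\langle|u_1|\rangle_\ell\le C\ell^{3/2}(W/\nu)^{1/2}=Cc_1^{3/2}\nu\le\tfrac12Uh=\tfrac12J .
\]
Theorem \ref{th1}(b) now gives $J\le2C(\K_\ell JT_b)^{1/2}$. So $K\le4C^2\K_\ell$,
which is the first bound in (\ref{two}).

The second bound is classical, and we recall the proof. Test the momentum equation
with the divergence-free field $\min\{d/\ell,1\}e_1$ and average in time. The
Cauchy--Schwarz and Poincar\'e inequalities in $\Omega_\ell$ give
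\[
\tfrac12Gh\le\frac1\ell\big\langle\nu|\nabla u|+|u|^2\big\rangle_\ell
\le C\Big(\frac{\nu W}\ell\Big)^{1/2}+C\frac{\ell W}\nu\le CW^{2/3}.
\]
Thus $W\le GhU\le CW^{2/3}U$. \qed

\section{An almost material layer}

In this section and the next, $\nu=\ell=1$. The lemmas stated here are proved in
Section \ref{tech}.

\subsection{From the wall to local Stokes problems}

We begin with the no-slip wall. Let $r_j=2^j\delta$ for $0\le j\le N$, where
$1/48<r_N\le1/24$. Choose a maximal $r_j$-separated set $\N_j\subset\Sigma$. The balls
$B_{2r_j}(y)$, $y\in\N_j$, cover $\Omega_\delta$. So there are smooth functions
$\zeta_{j,y}\ge0$, supported in $B_{3r_j}(y)$, with
\[
\sum_{y\in\N_j}\zeta_{j,y}=1\ \text{ on }\Omega_\delta,\qquad|\nabla\zeta_{j,y}|\lesssim1/r_j .
\]
For each $j$ the sets $D_{j,y}=\Omega\cap B_{12r_j}(y)\subset\Omega_{1/2}$ have bounded
overlap.

Let $V_{j,y}$ be the closure of the divergence-free fields in $C_c^\infty(D_{j,y})$
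under the norm $\|\nabla\varphi\|_{L^2}$. For a vector-valued distribution $f$ let
$\|f\|_{j,y}$ be its norm as a functional on $V_{j,y}$. Gradients have norm zero. If
the norm is finite, let $S_{j,y}f\in V_{j,y}$ solve the stationary Stokes problem
\[
\int\nabla S_{j,y}f:\nabla\varphi=f(\varphi)\qquad\text{for all }\varphi\in V_{j,y}.
\]
Then $\|\nabla S_{j,y}f\|_{L^2}=\|f\|_{j,y}$. On $\Lambda$ we define the scalar functions
\[
R_jf=\frac1{d^2}\sum_{y\in\N_j}\zeta_{j,y}\,n\cdot S_{j,y}f,\qquad
P_0f=R_0f,\qquad P_jf=R_jf-R_{j-1}f\quad(j\ge1).
\]

\subsection{Estimates at one scale}

The first lemma is the only regularity result that we need.

\begin{lemma}\label{l1}
Let $y\in\Sigma$, $r\le1/24$ and $D=\Omega\cap B_{12r}(y)$. Let $v\in H^1(D)$ be
divergence-free and vanish on $\Sigma\cap B_{12r}(y)$. Assume that
$\int\nabla v:\nabla\varphi=0$ for all divergence-free $\varphi\in C_c^\infty(D)$. Then
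$g=n\cdot v/d^2$ satisfies
\[
|g|+r|\nabla g|\lesssim r^{-5/2}\|\nabla v\|_{L^2(D)}\qquad\text{in }\Omega\cap B_{3r}(y).
\]
\end{lemma}

\begin{lemma}\label{l2}
For $0\le j\le N$,
\begin{align*}
\|P_jf\|_2+r_j\|\nabla P_jf\|_2&\lesssim\delta^{1/2}r_j^{-3/2}
\Big(\sum_{y\in\N_j}\|f\|_{j,y}^2\Big)^{1/2},\\
\|P_jf\|_1&\lesssim\delta\,r_j^{-1/2}\sum_{y\in\N_j}\|f\|_{j,y}.
\end{align*}
\end{lemma}

\begin{lemma}\label{l3}
With $e$ as in (\ref{hardy}) and $D=D_{j,y}$,
\[
\|u\|_{j,y}^2\lesssim r_j^4\int_De,\qquad\|\Delta u\|_{j,y}^2\le\int_De,\qquad
\|u\cdot\nabla u\|_{j,y}\lesssim\int_Dd^{1/2}e .
\]
\end{lemma}

\subsection{Proof of Theorem \ref{th3} at a no-slip wall}

Set
\[
a_j=P_ju,\qquad b_j=P_j(-\Delta u),\qquad c_j=P_j(u\cdot\nabla u).
\]
By Lemma \ref{l3} and the momentum equation,
$\partial_tS_{j,y}u=-S_{j,y}(-\Delta u+u\cdot\nabla u)$ in $L^1(0,t_0;V_{j,y})$. Hence
$a_j\in W^{1,1}(0,t_0;H^1(\Lambda))$ and
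\begin{equation}\label{abc}
\partial_ta_j+b_j+c_j=0 .
\end{equation}
Lemmas \ref{l2} and \ref{l3}, the bounded overlap and (\ref{hardy}) give
\begin{equation}\label{ab}
\|a_j\|_2\lesssim(\delta r_jE)^{1/2},\qquad
\|\nabla a_j\|_2\lesssim2^{-j/2}E^{1/2},\qquad
\|b_j\|_2\lesssim\Big(\frac{\delta E}{r_j^3}\Big)^{1/2}.
\end{equation}
The sum of $r_j^{-1/2}$ over all $j$ with $12r_j>d$ is $\lesssim d^{-1/2}$. So the same
lemmas give
\begin{equation}\label{c}
\sum_j\|c_j\|_1\lesssim\delta\sum_jr_j^{-1/2}\int_{\Omega_{12r_j}}d^{1/2}e
\lesssim\delta\int_{\Omega_{1/2}}e\lesssim\delta E .
\end{equation}

The $b_j$ telescope, and the remainder is
\[
b_*=\frac{n\cdot u}{d^2}-\sum_{j=0}^Nb_j
=\frac1{d^2}\sum_{y\in\N_N}\zeta_{N,y}\,n\cdot\big(u-S_{N,y}(-\Delta u)\big).
\]
Each field $v=u-S_{N,y}(-\Delta u)$ satisfies the hypotheses of Lemma \ref{l1} in
$D_{N,y}$, and its Dirichlet norm is at most twice that of $u$. Since $r_N>1/48$, the
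set $\N_N$ has $\lesssim|\Sigma|$ points. Therefore
\begin{equation}\label{bstar}
\|b_*\|_1\lesssim\delta\sum_{y\in\N_N}\|\nabla u\|_{L^2(D_{N,y})}\lesssim\delta(|\Sigma|+E).
\end{equation}

We now define, on $\Lambda$,
\[
\mu_j=\frac{2^{-j/2}}{8\delta},\qquad\tau_j=\tanh\frac{a_j}{\mu_j},\qquad
\Theta=\frac1d-\sum_{j=0}^N\mu_j\tau_j .
\]
We have $D_t(1/d)=-b_*-\sum_jb_j$ and $D_t(\mu_j\tau_j)=(1-\tau_j^2)D_ta_j$. So
(\ref{abc}) yields
\begin{equation}\label{DTheta}
D_t\Theta=-b_*-\sum_j\tau_j^2b_j+\sum_j(1-\tau_j^2)(c_j-u\cdot\nabla a_j).
\end{equation}
Since $\tau_j^2\le|a_j|/\mu_j$ and $\|u\|_2\lesssim\delta E^{1/2}$, we obtain from (\ref{ab})
\begin{align*}
\|\tau_j^2b_j\|_1&\le\frac{\|a_j\|_2\|b_j\|_2}{\mu_j}
\lesssim2^{j/2}\delta\cdot\frac{\delta E}{r_j}=2^{-j/2}\delta E,\\
\|u\cdot\nabla a_j\|_1&\le\|u\|_2\|\nabla a_j\|_2\lesssim2^{-j/2}\delta E .
\end{align*}
Both are summable in $j$. Together with (\ref{ab}), (\ref{c}) and (\ref{bstar}), this gives
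\begin{equation}\label{Theta}
\|D_t\Theta\|_1\lesssim\delta(|\Sigma|+E),\qquad
\|\nabla\Theta\|_2^2\lesssim\delta^{-3}|\Sigma|+E .
\end{equation}

Fix a smooth $\eta:\R\to[0,1]$ that vanishes on $(-\infty,2]$ and equals $1$ on
$[3,\infty)$. Put $\phi=\eta(\delta\Theta)$ on $\Lambda$. Since
$\delta\sum_j\mu_j<1/2$, we have $|\delta\Theta-\delta/d|<1/2$. So $\phi=0$ where
$\delta/d\le3/2$, and $\phi=1$ where $\delta/d\ge7/2$. We may therefore extend $\phi$ by
these constants outside $\Lambda$. Now (\ref{layer}) with $m=2$ follows from
(\ref{Theta}), and $\partial_t\phi=D_t\phi-u\cdot\nabla\phi\in L^1_{t,x}$. \qed

\subsection{Proof of Theorem \ref{th3} at a stress-free surface}

Here the dissipation does not control the mean horizontal velocity. We therefore use
operators that commute with horizontal translations. We work with the reflected
solution in $\{|z|<1\}$.

Fix a radial $\rho\in C_c^\infty(B_1)$ with $\int\rho=1$ and $\int|x|^2\rho=0$, and put
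$\rho_r=r^{-3}\rho(\cdot/r)$. The function $\psi=-\frac1{8\pi}|x|*(\rho_{1/2}-\rho)$
satisfies $\Delta^2\psi=\rho_{1/2}-\rho$. It vanishes outside $B_1$, because the mean of
$|x-y|$ over the sphere $|y|=R<|x|$ is $|x|+R^2/(3|x|)$. Define
\[
k=\Delta\psi\,e_3-\nabla\partial_z\psi,\qquad k_r=r^{-1}k(\cdot/r),\qquad
P_rf=\frac1z\sum_{i=1}^3(k_r)_i*f_i\quad\text{on }\Lambda,
\]
for $r=2^{-3},2^{-4},\dots$. The field $k$ is smooth and divergence-free, with mean
zero. So $P_r$ annihilates gradients and constants. Since $\nabla\cdot u=0$,
\[
b_r:=P_r\Delta u=\frac{(\rho_{r/2}-\rho_r)*w}z .
\]
Let $a_r=P_ru$ and $b_*=(\rho_{1/8}*w)/z$. For $x\in\Lambda$ let
\[
c_r(x)=\big[P_r\big((u-v)\cdot\nabla u\big)\big](x),
\]
where $v$ is the constant vector $(u'(x),0)$. The momentum equation gives
$\partial_ta_r=b_r-P_r(u\cdot\nabla u)$, and $P_r(v\cdot\nabla u)=v\cdot\nabla a_r$. Hence
\begin{equation}\label{abc2}
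D_ta_r=b_r-c_r+w\,\partial_za_r .
\end{equation}

\begin{lemma}\label{l4}
We have
\begin{gather*}
\|a_r\|_2+r\|\nabla a_r\|_2\lesssim r^{3/2}(\delta E)^{1/2},\qquad
\|b_r\|_2\lesssim\min\Big\{\Big(\frac\delta r\Big)^{1/2},\frac r\delta\Big\}E^{1/2},\\
\|c_r\|_1\lesssim r\delta E,\qquad\|b_*\|_1\lesssim\delta(|\Sigma|+E).
\end{gather*}
\end{lemma}

In particular $w/z=b_*+\sum_rb_r$, with absolute convergence in $L^2(\Lambda)$. Define
\[
\mu_r=\frac{r^{1/2}}8,\qquad\tau_r=\tanh\frac{a_r}{\mu_r},\qquad
\Theta=\ln\frac\delta z+\sum_r\mu_r\tau_r .
\]
By (\ref{abc2}),
\[
D_t\Theta=-b_*-\sum_r\tau_r^2b_r+\sum_r(1-\tau_r^2)(w\,\partial_za_r-c_r).
\]
By Lemma \ref{l4} and $\|w\|_2\lesssim\delta E^{1/2}$, each of
\[
\|\tau_r^2b_r\|_1\le\frac{\|a_r\|_2\|b_r\|_2}{\mu_r},\qquad
\|w\,\partial_za_r\|_1,\qquad\|c_r\|_1
\]
is $\lesssim r^{1/2}\delta E$. Also $\sum_r\|\nabla a_r\|_2\lesssim(\delta E)^{1/2}$.
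These bounds justify differentiating the series term by term, and they give
\[
\|D_t\Theta\|_1\lesssim\delta(|\Sigma|+E),\qquad
\|\nabla\Theta\|_2^2\lesssim\delta^{-1}|\Sigma|+\delta E .
\]
Put $\phi=\eta(2\Theta+1)$, with $\eta$ as above. Since $\sum_r\mu_r<1/4$, we have
$\phi=0$ where $\ln(\delta/z)\le1/4$, and $\phi=1$ where $\ln(\delta/z)\ge5/4$. As
$5/4<\ln4$, we may extend $\phi$ by these constants. This proves (\ref{layer}) with
$m=1$. \qed

\section{Proof of the technical lemmas}\label{tech}

\subsection{Proof of Lemma \ref{l1}}

We use the classical local regularity theory for the stationary Stokes system
\cite[Sections IV.4--IV.5]{Ga}. After rescaling to $r=1$, the wall is a graph with
universal $C^5$ bounds, and $D$ is a Lipschitz domain with universal constants. The field
$v$ has a pressure with $L^2(D)$ norm $\lesssim\|\nabla v\|_{L^2(D)}$. The local
estimates then bound $v$ in $H^5(\Omega\cap B_6(y))$, and hence in $C^3$, by
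$\|\nabla v\|_{L^2(D)}$. Scaling back,
\begin{equation}\label{C3}
|\nabla^2v|+r|\nabla^3v|\lesssim r^{-5/2}\|\nabla v\|_{L^2(D)}\qquad
\text{in }\Omega\cap B_{6r}(y).
\end{equation}

On $\Sigma$ the field $v$ and its tangential derivatives vanish. So
$n\cdot\partial_nv=\nabla\cdot v=0$ there. For $x\in\Omega\cap B_{3r}(y)$, Taylor's
formula along the normal segment from $\Sigma$ to $x$ gives
\[
g(x)=\int_0^1(1-\theta)\sum_{i,j,k}n_in_jn_k\,
(\partial_i\partial_jv_k)\big(x-(1-\theta)d\,n\big)\,d\theta,
\]
with $d=d(x)$ and $n=n(x)$. The segment lies in $B_{6r}(y)$, and
$|\nabla n|\lesssim1\le1/r$. The claim follows from (\ref{C3}). \qed

\subsection{Proof of Lemma \ref{l2}}

Let $j\ge1$. Since both partitions sum to one on $\Lambda$,
\[
P_jf=\sum_{y\in\N_j}\sum_{y'\in\N_{j-1}}\zeta_{j,y}\,\zeta_{j-1,y'}\,
\frac{n\cdot(S_{j,y}f-S_{j-1,y'}f)}{d^2}.
\]
A pair contributes only if $|y-y'|\le9r_{j-1}$. In that case
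$D_{j-1,y'}\subset D_{j,y}$, so $V_{j-1,y'}\subset V_{j,y}$ and
$\|f\|_{j-1,y'}\le\|f\|_{j,y}$. Hence $v=S_{j,y}f-S_{j-1,y'}f$ satisfies the hypotheses
of Lemma \ref{l1} in $D_{j-1,y'}$, with $\|\nabla v\|_{L^2}\le2\|f\|_{j,y}$. It follows that
\[
|P_jf|+r_j|\nabla P_jf|\lesssim r_j^{-5/2}\sum_{y\in\N_j}\mathbf 1_{B_{3r_j}(y)}\|f\|_{j,y}
\qquad\text{on }\Lambda.
\]
Both estimates now follow from the bounded overlap and from
$|\Lambda\cap B_{3r_j}(y)|\lesssim\delta r_j^2$.

For $j=0$ we have $r_0=\delta$, and $d$ is comparable to $\delta$ on $\Lambda$.
Poincar\'e's inequality gives $\|S_{0,y}f\|_{L^2}\lesssim\delta\|f\|_{0,y}$. So the term
$g_y=\zeta_{0,y}\,n\cdot S_{0,y}f/d^2$ satisfies
\[
\|g_y\|_2+\delta\|\nabla g_y\|_2\lesssim\delta^{-1}\|f\|_{0,y},\qquad
\|g_y\|_1\lesssim\delta^{3/2}\|g_y\|_2\lesssim\delta^{1/2}\|f\|_{0,y}.
\]
Summing over $y$ gives the claim. \qed

\subsection{Proof of Lemma \ref{l3}}

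All norms here are taken on $D=D_{j,y}$, where $d\le12r_j$. Let $\varphi\in V_{j,y}$ with
$\|\nabla\varphi\|_{L^2}\le1$. Then $\|\varphi\|_{L^2}\lesssim r_j$ and
$\|u\|_{L^2}\lesssim r_j\|u/d\|_{L^2}$, which gives the first estimate. The second is
the Cauchy--Schwarz inequality. For the third,
\[
\Big|\int(u\cdot\nabla u)\cdot\varphi\Big|=\Big|\int u\otimes u:\nabla\varphi\Big|
\le\|u\|_{L^4}^2 .
\]
Put $I=\int_Dd^{1/2}e$. Then $\|d^{-3/4}u\|_{L^2}^2\le I$, and Sobolev's inequality gives
\[
\|d^{1/4}u\|_{L^6}^2\lesssim\|\nabla(d^{1/4}u)\|_{L^2}^2+r_j^{-2}\|d^{1/4}u\|_{L^2}^2\lesssim I .
\]
Hence $\int_D|u|^4\le\|d^{-3/4}u\|_{L^2}\|d^{1/4}u\|_{L^6}^3\lesssim I^2$. \qed

\subsection{Proof of Lemma \ref{l4}}

Suppose that the horizontal components of $f$ are even in $z$ and that $f_3$ is odd.
This holds for $u$, and for $(u-v)\cdot\nabla u$ when $v$ is a horizontal constant. We
claim that, for $x\in\Lambda$ and every constant vector $q$,
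\begin{equation}\label{Pr}
|P_rf(x)|+r|\nabla P_rf(x)|\lesssim\frac{r^2}{r+\delta}\fint_{B_{2r}(x)}|f-q| .
\end{equation}
The function $H=\sum_i(k_r)_i*f_i$ is odd in $z$, and it does not change when $q$ is
subtracted from $f$. Also $|\nabla^lk_r|\lesssim r^{-1-l}$ for $l\le4$. If $r\le\delta$,
then (\ref{Pr}) follows directly, since $z$ is comparable to $\delta$. If $r>\delta$, it
follows from
\[
\frac{H(x',z)}z=\int_0^1\partial_zH(x',\theta z)\,d\theta .
\]
The same argument applies to the kernel $\Delta k_r$, with an extra factor $r^{-2}$.

Define
\[
M_r(x)^2=\fint_{B_{2r}(x)}|\nabla u|^2,\qquad
N_r(x)^2=\fint_{B_{2r}(x)}\big|u(y)-(u'(x),0)\big|^2dy .
\]
By (\ref{Pr}), Poincar\'e's inequality and the Cauchy--Schwarz inequality,
\begin{equation}\label{point}
|a_r|+r|\nabla a_r|+r^2|b_r|\lesssim\frac{r^3}{r+\delta}M_r,\qquad
|c_r|\lesssim\frac{r^2}{r+\delta}N_rM_r .
\end{equation}
Since $w$ is odd, we also have $|b_*|\lesssim M_{1/8}$. It remains to show that
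\begin{equation}\label{MN}
\|M_r\|_2^2\lesssim\frac\delta{r+\delta}E,\qquad\|N_r\|_2^2\lesssim\delta(r+\delta)E .
\end{equation}
The first bound follows from Fubini's theorem. For the second, fix $0<z<\delta$ and
$\xi\in B_{2r}(0)$. Moving first vertically and then horizontally, we find
\[
\int|u(x+\xi)-u(x)|^2dx'\lesssim rE+r^2\int|\nabla u(x',z+\xi_3)|^2dx'.
\]
The average of the right-hand side over $\xi\in B_{2r}(0)$ is $\lesssim rE$. In addition
$\int w(x',z)^2dx'\le\delta E$. Integrating in $z$ proves (\ref{MN}).

Inserting (\ref{MN}) into (\ref{point}) gives the estimates for $a_r$, $b_r$ and $c_r$.
Finally, $\|b_*\|_1\lesssim(\delta|\Sigma|)^{1/2}(\delta E)^{1/2}$. \qed

\section{Appendix: proof of Proposition \ref{sharp}}

The example is a stagnation point flow, whose diffusion layer is classical \cite{Le}.
In this section $x$ is the first horizontal coordinate, all functions are independent
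of the second, and $\nu=1$.

Let $u=(\partial_z\Psi,0,-\partial_x\Psi)$. It is a steady Navier--Stokes flow if
$\Delta^2\Psi=u\cdot\nabla\Delta\Psi$. Prescribe on $\{z=0\}$ the four Cauchy data of
$z^m\sin x$. The Cauchy--Kovalevskaya theorem gives an analytic solution in a strip
around $\{z=0\}$. By uniqueness it is $2\pi$-periodic and odd in $x$, and for $m=1$ it
is also odd in $z$. So $u$ satisfies the no-slip condition for $m=2$ and the
stress-free condition for $m=1$. Moreover $\Psi/(xz^m)$ is analytic and equals $1$ at
the origin. Hence, for a small $\ell>0$,
\[
xu_1\ge0,\qquad w\le-\tfrac12z^m\qquad\text{in }\mathcal R=\{|x|\le2\ell,\ 0\le z\le\ell\}.
\]

Let $T$ be the steady periodic solution in $\{0<z<\ell\}$ with $T=0$ at $z=0$ and $T=1$
at $z=\ell$. Then $0\le T\le1$. Testing with $1-T$, which vanishes on the permeable
boundary $z=\ell$, gives $J=\chi_\ell$.

Let $\delta=\kappa^{1/(m+1)}\le\ell$. Let $g$ be the increasing solution of
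$g''(\xi)=-\frac12\xi^mg'(\xi)$ with $g(0)=0$ and $g(\infty)=1$. Define
\[
\underline T=\frac12g\Big(\frac z\delta\Big)+\frac{z^2-x^2}{4\ell^2}.
\]
In $\mathcal R$ we have
\[
u\cdot\nabla\underline T-\kappa\Delta\underline T
=\frac1{2\delta}\Big(w+\frac{z^m}2\Big)g'\Big(\frac z\delta\Big)+\frac{zw-xu_1}{2\ell^2}\le0 .
\]
Also $\underline T\le0$ on $z=0$ and on $|x|=2\ell$, while $\underline T\le1$ on
$z=\ell$. By the maximum principle $T\ge\underline T$ in $\mathcal R$. In particular
$T(x,\delta)\ge g(1)/4$ for $|x|\le\ell\sqrt{g(1)}$. The Cauchy--Schwarz inequality in
$z$ then gives
\[
J=\chi_\ell\ge c\,\frac\kappa\delta=c\,\Pr^{-m/(m+1)} .
\]
Since $\ell$ and $W_\ell$ do not depend on $\Pr$, this proves the proposition. \qed

\end{document}
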